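\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofs}{\noindent{\sc Proof.}}{\nolinebreak\hfill$\Box$\medskip}

\newcommand{\p}{\ensuremath{\mathrm{P}}}
\newcommand{\np}{\ensuremath{\mathrm{NP}}}
\newcommand{\conp}{\ensuremath{\mathrm{coNP}}}
\newcommand{\pspace}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\cale}{\ensuremath{\mathcal{E}}}
\newcommand{\online}[2]{\textup{online-#1-#2}}
\newcommand{\card}[1]{\|#1\|}

\title{The Complexity of Online Voter Control\\for Natural Election Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In online voter control, a chair sees the votes one at a time and must decide on
the spot whether to delete a voter, whether to add her, or where to place her in
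a partition. Hemaspaandra, Hemaspaandra, and Rothe built artificial election
systems with polynomial-time winner problems for which these tasks are
\pspace-complete, and they asked whether natural systems can be as hard. We answer
this question for each of the three control types, in both the constructive and
the destructive case. Online control by partition of voters is \pspace-complete
for plurality. This raises the known \conp\ lower bound to the best possible one,
and it proves the conjecture that these problems are not in \conp, under the
necessary assumption $\np\neq\pspace$. Online control by adding voters is
\pspace-complete for the Coombs rule (with tied candidates eliminated together),
though it is in \conp\ for all scoring rules and all rules based on majority
margins. Online control by deleting voters is in \conp\ for \emph{every} anonymous
system with a polynomial-time winner problem, and the Coombs rule meets this bound.
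\end{abstract}

\section{Introduction}

Groups of people and groups of software agents alike make decisions by voting,
and whoever runs the vote usually has some say over who takes part. Bartholdi,
Tovey, and Trick~\cite{BTT92} began the study of how hard it is for such a chair
to get her way by deleting, adding, or partitioning voters. Destructive control,
in which the chair wants to keep a candidate from winning, was added
in~\cite{HHR07}. In those models the chair has all the ballots in front of her
before she acts.

Hemaspaandra, Hemaspaandra, and Rothe~\cite{HHR17b} introduced \emph{online} voter
control, in which the ballots arrive in sequence and each decision of the chair is
final. They proved that the resulting problems are in \pspace\ whenever winners
can be computed in polynomial time, and that for each of them some such system
yields \pspace-completeness. Their systems are made for the purpose: A candidate's
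name is read as a boolean formula, and voters' names supply truth values. For
plurality, they showed that online control by deleting or adding voters is in \p\
and that online control by partition of voters is \conp-hard. They conjectured
that the partition problems for plurality are not in \conp, and they asked whether
\pspace-completeness can be obtained for natural, existing systems.

As far as we know, both issues have remained open. \pspace-completeness for
specially constructed systems is also known for online manipulation, candidate
control, and bribery~\cite{HHR14,HHR17a,HHR19}. Recent \pspace-completeness results
for plurality-based elections concern strategic behavior in sequential
primaries~\cite{CKP26} and equilibria of sequential voting with abstention and
restricted ballots~\cite{Elk26}, and do not involve a chair. Dickey, Psomas, and
Terzoglou~\cite{DPT26} showed that for Stable Voting even the winner problem is
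\pspace-complete. Hardness of that kind is present before any control takes place,
and so we, like~\cite{HHR17b}, consider only systems with polynomial-time winner
problems.

We show that natural systems reach \pspace-completeness for partitioning and for
adding voters, and that they cannot do so for deleting voters unless
$\np=\pspace$. For partition of voters, plurality itself is \pspace-complete
(Theorem~\ref{thm:plurality}). For adding voters, the Coombs rule is
\pspace-complete (Theorem~\ref{thm:coombs-add}), while many other standard systems
stay within \conp\ (Theorem~\ref{thm:add}). For deleting voters, we prove a \conp\
upper bound for all anonymous systems, with no restriction on the deletion limit
(Theorem~\ref{thm:delete}), and we show that it is tight
(Theorem~\ref{thm:coombs-delete}). The general \conp\ bound of~\cite{HHR17b} needs
that limit to be a constant. (In a different model, with a chair who acts once and
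is followed by manipulators, deletion was also found to be unusually
easy~\cite{FHH17}.) Finally, the hardness results of~\cite{HHR17b} hold with only
two candidates, and we note that this feature cannot carry over to anonymous
systems unless $\p=\pspace$ (Theorem~\ref{thm:few}).

\section{Motivation}

Before giving definitions, let us explain informally why the three control types
behave differently once the voters' names stop mattering. Think of the future
voters as a single adversary. A chair who deletes a ballot has gained very little,
since the adversary can have the next voter cast that same ballot. By being
stubborn in this way he dictates which ballots are counted, and the chair chooses
only how many. So little choice leaves no room for a long alternating game.

Stubbornness has a price when voters are partitioned. A ballot that the chair sends
to a subelection whose result is a foregone conclusion looks as if it had been
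deleted, but it returns in the runoff. We will build plurality elections in which
the adversary needs every point he can get in the runoff, and in which repeating
himself costs him one. He then has to keep offering the chair new choices.

When voters are added, registered and unregistered voters may alternate, and the
adversary does not know how many ballots will be counted in the end. Under many
systems he need not care, because he can give the unregistered voters ballots that
do him no harm. Under the Coombs rule there may be no such ballot. We will use this
to make him keep an honest record of the chair's decisions.

\section{Preliminaries}

All reductions are polynomial-time many-one reductions. We use the standard
\pspace-complete problem~\cite{SM73} of deciding the truth of a formula
\begin{equation}\label{eq:qbf}
\Phi=(\forall y_1)(\exists x_1)\cdots(\forall y_\ell)(\exists x_\ell)\,[\varphi],
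\end{equation}
where $\ell\geq1$ and $\varphi$ is in conjunctive normal form with three literals
per clause. Since \pspace\ is closed under complementation, we may map true
formulas to no-instances.

We write $[\alpha]$ for $1$ if the statement $\alpha$ holds and for $0$ otherwise.
A \emph{polynomial} on the subsets $E$ of a finite set is an integer polynomial in
the quantities $[x\in E]$. Each such function has an \emph{expansion}
$\sum_N a_N[N\subseteq E]$, which we represent by listing its nonzero coefficients
in unary. The polynomials we define will be sums of polynomially many products,
each having a constant number of factors with polynomial-size expansions. Their
expansions can thus be computed in polynomial time by multiplying out.

\subsection{Elections and Election Systems}

An election $(C,V)$ has a candidate set $C$ and a list $V$ of voters, each with a
name and a vote, which is a strict linear order on $C$. An election system \cale\
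maps each election to a set $W_\cale(C,V)\subseteq C$ of winners. It is
\emph{anonymous} if the winners depend only on $C$ and the multiset of votes. For
anonymous systems we identify $V$ with that multiset and write $+$ for multiset
union. A system is \emph{margin-based} if the winners depend only on $C$ and the
pairwise majority margins. Copeland, maximin, Schulze, and Borda are examples.

Under \emph{plurality}, the candidates with the most first places win. The
\emph{Coombs rule}~\cite{Coo64} proceeds in rounds, with the votes restricted in
each round to the remaining candidates. We use the definition in~\cite{HP21}. A
candidate ranked first by more than half of the voters is the sole winner. If there
is no such candidate, then all candidates with the greatest number of last places
are eliminated, except that if this would eliminate everyone, the remaining
candidates all win. Winners can clearly be found in polynomial time. Our results
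also hold for the variant that omits the majority test.

\subsection{Online Voter Control in Sequential Elections}

We use the model of~\cite{HHR17b} without change. An instance lists the candidates,
the chair's preference order $\sigma$, a distinguished candidate $d$, and the
voters in the order in which they vote. It singles out a current voter $u$, and it
gives $u$'s vote along with the counted votes and the chair's decisions from before
$u$. Each later vote is revealed only when its voter's turn comes. The chair must
decide about each voter, starting with $u$, after seeing that voter's vote and
before seeing the next.

In control by \emph{deleting voters} (DV), she keeps or deletes each voter, subject
to a limit on the number of deletions. In control by \emph{adding voters} (AV), the
instance marks each voter as registered or unregistered, and $u$ is unregistered.
Registered voters always count, and the chair may add unregistered ones, subject to
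a limit. In control by \emph{partition of voters} (PV), she sends each voter left or
right. All winners of the two subelections then meet in a runoff in which all
voters take part (the ties-promote model).

The constructive (CC) goal is that some winner $c$ satisfies $c\geq_\sigma d$. The
destructive (DC) goal is that no winner $c$ satisfies $d\geq_\sigma c$. An election
whose winner set misses the goal is \emph{bad}. The six problems
\online{\cale}{CCDV}, \online{\cale}{DCDV}, \dots, \online{\cale}{DCPV} ask whether
the chair can guarantee her goal. Each instance is a finite game of perfect
information, so it is a no-instance exactly if the \emph{adversary}, who picks the
votes after $u$'s, has a winning strategy. We rely on the following result.

\begin{theorem}[\cite{HHR17b}]\label{thm:pspace}
If \cale\ has a polynomial-time winner problem, then all six problems are in
\pspace.
\end{theorem}

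\section{General Upper Bounds}

\subsection{Control by Deleting and by Adding Voters}

\begin{theorem}\label{thm:delete}
For each anonymous election system \cale\ with a polynomial-time winner problem,
\online{\cale}{CCDV} and \online{\cale}{DCDV} are in \conp.
\end{theorem}

\begin{proofs}
Fix a legal decision about $u$. Let $V_0$ be the votes counted after that decision,
let $n$ be the number of voters still to come, and let $k$ be the number of
deletions left. We claim that the adversary can win from here if and only if there
are votes $v_1,\dots,v_n$ such that
\begin{equation}\label{eq:prefix}
(C,V_0+v_1+\dots+v_t)\text{ is bad for each $t$ with }\max(0,n-k)\leq t\leq n.
\end{equation}

Suppose he has a winning strategy, and let $v_1,\dots,v_n$ be the votes it produces
when the chair deletes no one. For $t\geq\max(0,n-k)$, the chair may keep the first
$t$ voters and delete the rest. The first $t$ votes are then still $v_1,\dots,v_t$.
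So (\ref{eq:prefix}) holds.

Conversely, assume (\ref{eq:prefix}). The adversary casts $v_1$ until a copy is
kept, then casts $v_2$ until a copy is kept, and so on. In the end the counted
votes are $V_0+v_1+\dots+v_t$ for some $t\geq n-k$. By anonymity it does not matter
who cast them, so he wins.

Thus a no-instance is certified by one such sequence for each of the at most two
legal decisions about $u$, and this certificate can be checked in polynomial time.
\end{proofs}

We will see that anonymity does not suffice for adding voters. However, the same
bound holds for two broad classes of systems. Call an anonymous system \cale\
\emph{confirmable} if every election has a winner and, for each $(C,V)$ and each
$w\in W_\cale(C,V)$, there is a vote $v$ with
$w\in W_\cale(C,V+v)\subseteq W_\cale(C,V)$. This is a relative of the positive
involvement axiom (see~\cite{HP21}).

Every scoring rule is confirmable, via any vote that ranks $w$ first. The same
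vote works for single transferable vote with ties broken by a fixed order of the
candidates. The Coombs rule becomes confirmable if it is changed to eliminate one
candidate per round, with ties broken by a fixed order. For that variant, let $v$
rank $w$ first, the first eliminated candidate last, the second eliminated
candidate next to last, and so on. Then $v$ reinforces each elimination and helps
no one but $w$ toward a majority.

\begin{theorem}\label{thm:add}
If \cale\ has a polynomial-time winner problem and is confirmable or margin-based,
then \online{\cale}{CCAV} and \online{\cale}{DCAV} are in \conp.
\end{theorem}

\begin{proofs}
Again fix a legal decision about $u$, and let $V_0$ be the votes counted so far.
It suffices to give short certificates that the adversary can win from here.

Let \cale\ be confirmable. If the adversary can win, then he can win against a
chair who adds no one, so there are votes $R$ for the remaining registered voters
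such that $(C,V_0+R)$ is bad. Conversely, given such an $R$, pick a winner $w$ of
$(C,V_0+R)$, with $d\geq_\sigma w$ in the destructive case. Applying
confirmability repeatedly yields votes $v_1,v_2,\dots$ such that, for every $t$,
the winner set of $(C,V_0+R+v_1+\dots+v_t)$ contains $w$ and is contained in that
of $(C,V_0+R)$. All these elections are bad. The adversary wins by having the
registered voters cast $R$ and having each unregistered voter cast the first $v_i$
not yet added. So $R$ is a certificate.

Let \cale\ be margin-based. If no further addition is possible, the same
certificate works. Otherwise, let $u'$ be the last unregistered voter. A
certificate consists of votes $R$ for the remaining registered voters before $u'$,
a vote $v$, and two lists $R_0$ and $R_1$ of votes for the voters after $u'$, such
that $(C,V_0+R+R_0)$ and $(C,V_0+R+v+R_1)$ are both bad. A winning strategy
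provides these, since the chair may pass over everyone before $u'$ and then either
add $u'$ or not. Conversely, given a certificate, let the registered voters before
$u'$ cast $R$. Let each unregistered voter cast $v$ if an even number of voters
after $u$ have been added so far, and the reverse of $v$ otherwise. Once the chair
has decided about $u'$, the margins are those of $V_0+R$ or of $V_0+R+v$. The
adversary finishes with $R_0$ or $R_1$, respectively.
\end{proofs}

\subsection{Elections with Few Candidates}

\begin{theorem}\label{thm:few}
For each anonymous election system with a polynomial-time winner problem and each
fixed $m$, all six problems are in \p\ when limited to $m$ candidates.
\end{theorem}

\begin{proofs}
A position of the game is determined by whose turn it is, how many deletions or
additions have been made, and how many copies of each of the at most $m!$ possible
votes have been counted (on each side, in the partition case). So there are
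polynomially many positions, each with a constant number of continuations, and
backward induction solves the game in polynomial time.
\end{proofs}

\section{Online Control for Plurality}

Our reduction passes through a simple game. Given $\Phi$ as in (\ref{eq:qbf}), let
$n=2\ell$. The set $Z$ of \emph{tokens} consists of $q_1,\dots,q_\ell$ and the
members of the sets
\[
X_i=\{z_{i,b,t}\mid b\in\{0,1\},\ 1\leq t\leq n\},\qquad 1\leq i\leq\ell.
\]
A set $B\subseteq Z$ sets $y_i$ to $[q_i\in B]$, and it sets $x_i$ to $b$ if it
contains some $z_{i,b,t}$. Call $B$ \emph{clean} if
\begin{itemize}
\item[(a)] $B$ contains at most one token from each $X_i$,
\item[(b)] whenever $q_i\in B$ and $j<i$, $B$ contains a token from $X_j$, and
\item[(c)] there is no clause of $\varphi$ all of whose literals $B$ sets to false.
\end{itemize}
In the \emph{token game}, the adversary offers $n$ distinct tokens, one at a time,
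and the chair immediately accepts or rejects each. The adversary wins if the final
set of accepted tokens is clean.

\begin{lemma}\label{lem:token}
The adversary has a winning strategy in the token game if $\Phi$ is true, and the
chair has one if $\Phi$ is false.
\end{lemma}

\begin{proofs}
Let $\Phi$ be true, and fix a winning strategy for its existential player. In stage
$i$, the adversary offers $q_i$, takes the chair's answer as the value of $y_i$,
and obtains a value $b$ for $x_i$ from the strategy. He then offers
$z_{i,b,1},z_{i,b,2},\dots$ until one is accepted. He stops after $n$ offers in
all. He does not run out of tokens earlier, since there are $n$ tokens for each
pair $(i,b)$ and each completed stage uses at least two offers. The accepted set
$B$ satisfies (a) and (b). If we put $y_i=0$ for each $q_i$ that was never offered
and keep following the strategy, we get a satisfying assignment that agrees with
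every value set by $B$. So (c) holds as well.

Let $\Phi$ be false. Then there are functions $g_i$ such that putting
$y_i=g_i(x_1,\dots,x_{i-1})$ falsifies $\varphi$ for every choice of the $x_i$'s.
The chair accepts every token from the sets $X_i$. When $q_i$ is offered and the
accepted tokens have set all of $x_1,\dots,x_{i-1}$, she accepts it exactly if
$g_i$ has value $1$. When $q_i$ is offered sooner, she accepts it. As soon as the
accepted set violates (a) or (b), she rejects all further offers, and so wins. If
that never happens, at most one token from each $X_i$ is offered. The $2\ell$
offers must then consist of all the $q_i$'s and one token from each $X_i$. So $B$
sets all variables in accordance with the $g_i$'s, and (c) fails.
\end{proofs}

For a literal $\lambda$ of a variable $x_i$, let $f_\lambda(B)$ be the number of
tokens in $B$ that set $\lambda$ to false. For a literal $\lambda$ of a variable
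$y_i$, let $f_\lambda(B)$ be $1$ if $B$ sets $\lambda$ to false and $0$ otherwise.
Define
\[
\pi(B)=\sum_i\sum_{\substack{\{z,z'\}\subseteq X_i\\ z\neq z'}}[z\in B][z'\in B]
+\sum_{j<i}[q_i\in B]\,(1-\card{B\cap X_j})^2
+\sum_{\text{clauses }\gamma}\ \prod_{\lambda\in\gamma}f_\lambda(B).
\]
This polynomial has degree at most three and is nonnegative, and it vanishes
exactly on the clean sets.

The construction below borrows two devices from the \conp-hardness proof
in~\cite{HHR17b}: candidates who trail the leaders of a subelection by one point,
and votes that pass to a main contender exactly if a given set of candidates misses
the runoff. What is new is that the chair gets real choices and the adversary has
no vote to spare.

\begin{theorem}\label{thm:plurality}
\online{plurality}{CCPV} and \online{plurality}{DCPV} are \pspace-complete. This
holds even if the distinguished candidate is the chair's top choice in the
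constructive case and her bottom choice in the destructive case.
\end{theorem}

\begin{proofs}
By Theorem~\ref{thm:pspace}, we need only show hardness. Given $\Phi$, let the
candidate set be $\{c,w,p\}\cup Z$. The chair ranks $c$ first and $w$ last. In the
constructive case let $d=c$ and $\varepsilon=1$, and in the destructive case let
$d=w$ and $\varepsilon=0$. Expanding in terms of the complement of $B\subseteq Z$,
write
\begin{equation}\label{eq:expand}
\varepsilon-n+\card{B}-\pi(B)=\sum_{N\subseteq Z}a_N\,[N\subseteq Z-B].
\end{equation}
Let $K=\sum_N|a_N|$ and $H=K+n+1$. In the votes below, sets and omitted candidates
are ranked in some fixed order. The votes before $u$ on the left side are
\begin{itemize}
\item $2H+1$ votes $w>\cdots$;
\item $H+1$ votes $p>c>\cdots$ and $H$ votes $p>w>\cdots$; and
\item for each $z\in Z$, $H$ votes $z>c>\cdots$ and $H$ votes $z>w>\cdots$.
\end{itemize}
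The votes before $u$ on the right side are
\begin{itemize}
\item $2H-a_\emptyset$ votes $c>\cdots$; and
\item for each nonempty $N\subseteq Z$, $a_N$ votes $N>w>\cdots$ if $a_N>0$, and
$|a_N|$ votes $N>c>\cdots$ if $a_N<0$.
\end{itemize}
Voter $u$ votes $c>\cdots$, and $n$ voters follow $u$. This instance can be built in
polynomial time.

On the right, $c$ has at least $2H-K>K+n$ points, and no one else can reach more
than $K+n$. So $c$ is the sole winner there whatever happens. On the left, $w$ and
$p$ lead with $2H+1$ points, and each token has $2H$. Where $u$ is placed affects
neither subelection's winners.

In every play that we consider, the runoff is among $\{c,w\}\cup Q$ for some
$Q\subseteq Z\cup\{p\}$. Let $B=Q\cap Z$. Each token in $B$ must have been ranked
first by a voter after $u$, so at least $\card{Z}-n=n^2+\ell-n\geq3$ tokens miss the
runoff. Hence $c$ and $w$ each score more than $3H$ in the runoff, while a member
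of $Q$ scores at most $2H+1+K+n=3H$. Let $\Delta$ be $w$'s runoff score minus
$c$'s. In both the constructive and the destructive case, it follows that the chair
reaches her goal if and only if $\Delta<\varepsilon$.

The votes up to and including $u$'s contribute exactly
\begin{equation}\label{eq:base}
\varepsilon-n+\card{B}-\pi(B)-[p\notin Q]
\end{equation}
to $\Delta$. Indeed, the votes that rank $w$ or $c$ first contribute
$(2H+1)-(2H-a_\emptyset+1)=a_\emptyset$, and the other votes on the right supply
the remaining terms of (\ref{eq:expand}). The left votes headed by tokens
contribute $0$, and those headed by $p$ contribute $-[p\notin Q]$.

Suppose $\Phi$ is true. The adversary follows his strategy from
Lemma~\ref{lem:token}. To offer $z$ he casts $z>w>\cdots$, and he regards $z$ as
accepted if that vote is sent left. The left winners are then $w$, $p$, and the
accepted tokens. So $p\in Q$ and $B$ is clean. In the runoff, the $n-\card{B}$
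votes for rejected tokens pass to $w$, and the other votes after $u$ stay with
their tokens. By (\ref{eq:base}), $\Delta=\varepsilon$, and the chair fails.

Suppose $\Phi$ is false. Call a vote after $u$ \emph{regular} if its top choice is
a token that was not the top choice of an earlier vote after $u$. While the votes
are regular, the chair treats them as offers and follows her strategy from
Lemma~\ref{lem:token}, sending a vote left to accept and right to reject. If an
irregular vote appears, let $x$ be the top choice of the first one. She sends this
vote left if $x=w$ or if $x$ is a token that she rejected, and otherwise she sends
it right. She sends all subsequent votes right. Note that $w$ remains a winner on
the left.

Let $h(x')$ be the number of votes after $u$ with top choice $x'$. Each vote after
$u$ adds at most $1$ to $\Delta$, and adds at most $0$ if its top choice is in
$Q\cup\{c\}$. Together with (\ref{eq:base}), this gives
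\[
\Delta\leq\varepsilon-\pi(B)-[p\notin Q]-\sum_{z\in B}(h(z)-1)-h(c)-[p\in Q]\,h(p).
\]
Every subtracted term is a nonnegative integer, and at least one is positive:
\begin{itemize}
\item If all votes are regular, then $B$ is not clean, so $\pi(B)\geq1$.
\item If $x=w$, then $w$ is the sole winner on the left, so $p\notin Q$.
\item If $x=c$, then $h(c)\geq1$. If $x=p$, then $p\in Q$ and $h(p)\geq1$.
\item If $x$ is a token, then exactly one vote after $u$ with top choice $x$ was
sent left. So $x\in B$, and $h(x)\geq2$.
\end{itemize}
Thus $\Delta<\varepsilon$, and the chair succeeds.
\end{proofs}

Theorem~\ref{thm:plurality} resolves the conjecture of~\cite{HHR17b} as far as is
possible without separating complexity classes.

\begin{corollary}
Each of \online{plurality}{CCPV} and \online{plurality}{DCPV} is in \conp\ if and
only if $\np=\pspace$.
\end{corollary}

\section{Online Control for Coombs}

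For plurality, online control by adding or deleting voters is
easy~\cite{HHR17b}, so we need another system for those control types. The Coombs
rule is known to be computationally rich. With one elimination per round it is
\np-complete to manipulate~\cite{DNW12}, and with ties resolved in all possible ways
its winner problem is \np-complete~\cite{BBP22}. We need something different, namely
an election in which \emph{each} additional vote leaves a trace that the rule can
inspect. The next lemma provides one. Its first round records who was ranked last
in the additional votes, and its second round evaluates a polynomial on that
record.

\begin{lemma}\label{lem:coombs}
Given $n\geq1$ in unary, a set $Z$ of at least $n+7$ tokens, and the expansion of a
nonnegative polynomial $\pi$ of degree at most six on the subsets of $Z$, one can
construct in polynomial time a candidate set $C\supseteq Z$, a candidate
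$w\in C-Z$, a multiset $V_0$ of votes, and a vote $v_z$ for each $z\in Z$, such that
the following hold for every multiset $V'$ of at most $n$ votes.
\begin{enumerate}
\item If $w$ is a Coombs winner of $(C,V_0+V')$, then the last-ranked candidates of
the votes in $V'$ are distinct tokens, and they form a set $B$ with $\pi(B)=0$.
\item If $V'=\{v_z\mid z\in B\}$ for some $B\subseteq Z$ with $\pi(B)=0$, then $w$ is
the sole Coombs winner of $(C,V_0+V')$.
\end{enumerate}
\end{lemma}

\begin{proofs}
Let $D=(2n+1)(2n+3)$. Introduce a set $S$ of $2n+2$ \emph{spoilers} and a set $M$
of $D(\card{Z}+\card{S}+3)$ \emph{markers}. Put $O=Z\cup M$ and
$C=O\cup S\cup\{w\}$. Let $\Lambda=D(\card{M}+n)$, and for $E\subseteq O$ define
\[
G(E)=\Lambda\Bigl(\card{E}+[M\subseteq E]\bigl(2\pi(E\cap Z)-1-\card{E}\bigr)\Bigr)
=\sum_N g_N[N\subseteq E].
\]
Here $g_\emptyset=0$, each $g_N$ is a multiple of $D$, and each $N$ with $g_N\neq0$
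contains at most six tokens. For nonempty $E$, we have $G(E)=-\Lambda$ if
$M\subseteq E$ and $\pi(E\cap Z)=0$, and $G(E)\geq\Lambda$ otherwise.

\medskip\noindent\emph{The votes.}
For $N\subseteq O$, $x\in O$, and $s\in S$, we use the following votes, which are
written \emph{from last place to first}:
\[
\begin{array}{ll}
A(N): & N<w<S<O-N,\\
A(N,s): & N<s<w<S-\{s\}<O-N,\\
F(x,s): & x<s<O-\{x\}<w<S-\{s\}.
\end{array}
\]
Sets are ranked according to one fixed order, except that the top choice of
$F(x,s)$ is the successor of $s$ in a fixed cyclic order of $S$. Let
$v_z=A(\{z\})$. The multiset $V_0$ has three parts.
\begin{itemize}
\item \emph{Coefficient votes.} If $g_N>0$, there are $g_N$ copies of $A(N)$. If
$g_N<0$, there are $|g_N|$ copies of $A(N,s)$ for each $s\in S$. Let $K$ be the
number of coefficient votes, and let $K_x$ be the number that rank $x$ last. Each
$K_x$ is a multiple of $D$. Put $T=D(2K+\card{M}+n)$.
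\item \emph{Bundles.} For each $x\in O$ there are $(T-K_x)/D$ bundles for $x$. Each
consists of $2n+1$ copies of $A(\{x\})$ and, for each $s\in S$, $n$ copies of
$A(\{x\},s)$ and $n+1$ copies of $F(x,s)$. So a bundle has $D$ votes, of which
$(D+1)/2$ are $F$-votes.
\item \emph{Other votes.} There are $T$ copies of $A(\emptyset)$, $T$ copies of
$A(\emptyset,s)$ for each $s\in S$, and one copy of $A(\{x\})$ for each $x\in M$.
\end{itemize}
All of this has polynomial size. In $V_0$, each marker is last $T+1$ times and each
other candidate is last $T$ times.

The votes $F(x,s)$ in the bundles for markers form a strict majority of $V_0+V'$.
To see this, note that they outnumber the other votes by one within each such
bundle, and that there are at least $(\card{Z}+\card{S}+3)T-K$ such bundles. This
exceeds the number of votes outside those bundles, which is at most
$K+(\card{Z}+\card{S}+1)T+\card{M}+n$.

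\medskip\noindent\emph{The first two rounds.}
Let $E$ be the set of candidates with the most last places in $V_0+V'$. A nonmarker
can be in $E$ only if some vote of $V'$ ranks it last, so $\card{E-M}\leq n$. In
particular, $E$ omits at least seven tokens. Every vote of $V_0$ ranks at least
$2n+1$ spoilers above $w$, so $w$ has no majority of first places either before or
after $E$ is eliminated.

Suppose that $E$ is eliminated and $w\notin E$. Let $j=\card{E\cap S}\leq n$, and
let $\beta$ be the total number of bundles for members of $E\cap O$. Let $G^+$ and
$G^-$ be the sums of $|g_N|$ over the sets $N\subseteq E$ with $g_N>0$ and with
$g_N<0$, respectively. In round two, the numbers of last places from $V_0$ are
\[
\begin{array}{ll}
\text{for }w: & T+jT+\card{E\cap M}+(2n+1)\beta+jn\beta+G^++jG^-,\\
\text{for each }s\in S-E: & T+(2n+1)\beta+G^-,\\
\text{for each }x\in O-E: & \text{at most }T+1+K+j(n+1)\beta.
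\end{array}
\]
For the last line, observe that $x$ can gain last places only from coefficient votes
and from votes $F(x',s)$ with $x',s\in E$. The votes of $V'$ add at most $n$ to any
of these numbers.

If $j\geq1$, then within $V_0$ the count of $w$ exceeds each spoiler's by at least
$T$. It exceeds that of each $x\in O-E$ by at least
$jT+(2n+1-j)\beta-K-1\geq T-K-1$. Both margins are greater than $n$, so $w$ alone
has the most last places.

If $j=0$, then $E$ is a nonempty subset of $O$, so
$\beta\geq(T-K)/D\geq K+\card{M}+n$. Within $V_0$, the counts of $w$ and of each
spoiler therefore exceed that of each $x\in O-E$ by more than $n$. Moreover, the
count of $w$ minus that of any spoiler is
\begin{equation}\label{eq:gap}
G(E)+\card{E\cap M}.
\end{equation}
If $G(E)\geq\Lambda$, then again $w$ alone has the most last places.

\medskip\noindent\emph{Proof of part 1.}
If $w$ wins, it must survive the first two rounds. By the above, $E\subseteq O$,
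$M\subseteq E$, and $\pi(E\cap Z)=0$. Since $\card{M}>n$, some marker is last in no
vote of $V'$, so the greatest number of last places in round one is $T+1$. Hence in
$V'$ no marker is ranked last, no candidate is ranked last twice, and every
candidate ranked last is in $E$. These candidates are thus distinct tokens, and
they form the set $E\cap Z$.

\medskip\noindent\emph{Proof of part 2.}
Now $E=M\cup B$. Both before and after $E$ is eliminated, every $A$-vote has a
member of $O$ on top, because $\card{Z}\geq n+7$. The $F$-votes are a majority, and
their first places are divided evenly among the spoilers. So no one has a majority
in the first two rounds. In round two, every vote of $V'$ ranks $w$ last. By
(\ref{eq:gap}), $w$'s count minus that of any spoiler, including the votes of $V'$,
is at most $-\Lambda+\card{M}+n<0$. The spoilers are tied, and so exactly $S$ is
eliminated. The votes $F(x,s)$ with $x\in M$ have now become identical, they rank
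$w$ first, and they are a majority. So $w$ is the sole winner. (Without the majority
test, these votes eliminate the other candidates one by one.)
\end{proofs}

We now make the adversary record the chair's decisions. The idea is that a record
must be consistent with the final number of added voters, and that the chair can
still push this number to either end of its remaining range.

\begin{theorem}\label{thm:coombs-add}
\online{Coombs}{CCAV} and \online{Coombs}{DCAV} are \pspace-complete.
\end{theorem}

\begin{proofs}
Membership follows from Theorem~\ref{thm:pspace}. Given $\Phi$ as in
(\ref{eq:qbf}), let $n=2\ell$. Let $Z$ consist of \emph{fillers}
$f_1,\dots,f_\ell$ and \emph{records} $(i,a,\xi,\eta)$, where $1\leq i\leq\ell$,
$0\leq a\leq\ell$, and $\xi,\eta\in\{0,1\}$. We call $i$ the \emph{level} of the
record. Note that $\card{Z}=4\ell^2+5\ell\geq n+7$.

For $B\subseteq Z$, let $f$ be the number of fillers in $B$ and $m_i$ the number of
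level-$i$ records in $B$. Let $a_i$, $\xi_i$, and $\eta_i$ be the sums of the
respective components of those records, and let $a_0=0$. These quantities are
linear in the indicators $[z\in B]$. Give the literals $x_i$, $\neg x_i$, $y_i$,
$\neg y_i$ the values $\xi_i$, $1-\xi_i$, $\eta_i$, $1-\eta_i$, and define
\[
\pi(B)=\sum_{i=1}^{\ell}\Bigl((m_i-1)^2+(a_i-a_{i-1}-\eta_i)^2\Bigr)+(f-a_\ell)^2
+\sum_{\text{clauses }\gamma}\ \prod_{\lambda\in\gamma}(1-\mathrm{value}(\lambda))^2.
\]
Thus $\pi(B)=0$ if and only if $B$ has exactly one record $(i,a_i,\xi_i,\eta_i)$ of
each level $i$, we have $a_i=\eta_1+\dots+\eta_i$ for each $i$, there are exactly
$a_\ell$ fillers in $B$, and the assignment $x_i=\xi_i$, $y_i=\eta_i$ satisfies
$\varphi$. In that case,
\begin{equation}\label{eq:range}
\card{B}=\ell+a_\ell\qquad\text{and}\qquad
a_h\leq a_\ell\leq a_h+\ell-h\quad\text{for }1\leq h\leq\ell.
\end{equation}

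Apply Lemma~\ref{lem:coombs} to $n$, $Z$, and $\pi$. The voters before $u$ are
registered and cast $V_0$. They are followed by
$u_1,r_1,u_2,r_2,\dots,u_\ell,r_\ell$, where the $u_i$'s are unregistered and the
$r_i$'s are registered. The current voter is $u=u_1$, her vote is $v_{f_1}$, and the
addition limit is $\ell$. The chair ranks $w$ last. In the destructive case $d=w$,
and in the constructive case $d$ is her next-to-last choice. In both cases, the
election is bad if $w$ is the sole winner, and it is not bad if $w$ is not a winner.
Let $e_i$ be $1$ if the chair adds $u_i$ and $0$ otherwise, and let
$t_i=e_1+\dots+e_i$.

Suppose $\Phi$ is true. The adversary has $u_i$ cast $v_{f_i}$. He has $r_i$ cast
$v_z$ for $z=(i,t_i,\xi,e_i)$, where $\xi$ is the value that a winning strategy for
$\Phi$ gives to $x_i$ when $y_1,\dots,y_i$ are $e_1,\dots,e_i$. The tokens of the
counted votes form a set on which $\pi$ vanishes. So $w$ is the sole winner, and the
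chair fails.

Conversely, suppose the adversary has a winning strategy. By
Lemma~\ref{lem:coombs}, in every play following it, the last-ranked candidates of the
counted votes from $u$ on are distinct tokens forming a set $B$ with $\pi(B)=0$.
There are $\ell+t_\ell$ such votes, so $a_\ell=t_\ell$ by (\ref{eq:range}).

Fix $i$ and $e_1,\dots,e_i$, and let $B_i$ be the set of the $i+t_i$ tokens counted
up to and including $r_i$. Consider two continuations. If the chair adds no further
voters, then $B_i$ extends to a zero of $\pi$ with $a_\ell=t_i$. Hence $B_i$ has at
most $t_i$ fillers, and so it has at least $i$ records, whose levels are distinct.
If she adds all further voters, then $B_i$ extends to a zero of $\pi$ with
$a_\ell=t_i+\ell-i$. Applying (\ref{eq:range}) to both continuations, we see that
each record $(h,a,\xi,\eta)\in B_i$ satisfies
\[
a\leq t_i\qquad\text{and}\qquad t_i+\ell-i\leq a+\ell-h.
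\]
So $h\leq i$, and $a=t_i$ if $h=i$. It follows that $B_i$ has exactly one record of
each of the levels $1,\dots,i$, and that its level-$i$ record has second component
$t_i$.

Thus in every play the level-$i$ record is determined by $e_1,\dots,e_i$, and
$\eta_i=t_i-t_{i-1}=e_i$, where $t_0=0$. The values $\xi_i$ therefore define a
winning strategy for the existential player, and $\Phi$ is true.
\end{proofs}

The treatment of ties is essential here. With one elimination per round and a fixed
tie-breaking order, Theorem~\ref{thm:add} puts both problems in \conp.

Lemma~\ref{lem:coombs} also shows that Theorem~\ref{thm:delete} cannot be improved.

\begin{theorem}\label{thm:coombs-delete}
\online{Coombs}{CCDV} and \online{Coombs}{DCDV} are \conp-complete.
\end{theorem}

\begin{proofs}
Membership follows from Theorem~\ref{thm:delete}. Let $\psi$ be a 3-CNF formula over
variables $x_1,\dots,x_r$, where without loss of generality $r\geq7$. Let $Z$ consist
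of the $2r$ literals and one more token $z_0$, let $n=r+1$, and define
\[
\pi(B)=\sum_{i=1}^r\bigl(1-[x_i\in B]-[\neg x_i\in B]\bigr)^2
+\sum_{\text{clauses }\gamma}\ \prod_{\lambda\in\gamma}\bigl(1-[\lambda\in B]\bigr).
\]
Apply Lemma~\ref{lem:coombs}. The earlier voters cast $V_0$, voter $u$ casts
$v_{z_0}$, there are $r$ later voters, and the deletion limit is $0$. Choose
$\sigma$ and $d$ as in the previous proof. If $\psi$ is satisfiable, the later
voters can make $w$ the sole winner by casting the votes $v_\lambda$ for the true
literals $\lambda$ of a satisfying assignment. If $\psi$ is unsatisfiable, then
$\pi$ has no zero and $w$ never wins. So the chair can guarantee her goal exactly if
$\psi$ is unsatisfiable.
\end{proofs}

\section{Conclusions and Open Questions}

For each of the six online voter control problems, we have determined the greatest
complexity that an anonymous system with a polynomial-time winner problem can have,
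and we have shown that a classical system attains it. It is \pspace\ for partition
of voters, attained by plurality; \pspace\ for adding voters, attained by Coombs;
and \conp\ for deleting voters, again attained by Coombs.

Our results do not classify the partition problems for the other scoring rules, and
a dichotomy theorem there would be very welcome. Nor do they cover the
ties-eliminate model of~\cite{HHR07}, since our plurality reduction sends many tied
candidates to the runoff. Finally, our constructive results for Coombs use a chair
who is content with any winner other than $w$. We leave open the complexity of
those problems for a chair who insists on her top choice.

\end{document}
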